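\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\sB{{\mathcal B}}
\def\eps{\varepsilon}
\def\ub{{\overline{\beta}}}
\def\lb{{\underline{\beta}}}
\def\bn{{\mathbf n}}
\def\oD{{\overline D}}
\def\oY{{\overline Y}}
\def\op{{\overline p}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of heat kernel estimates for degenerate jump processes]
{A short proof of the heat kernel estimates for Markov processes in bounded sets
with jump kernels decaying at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

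\begin{abstract}
Cho, Kim, Song and Vondra\v{c}ek obtained sharp two-sided heat kernel estimates for
symmetric jump processes whose jump kernels decay at the boundary of a bounded set. They treat
conservative processes in Lipschitz sets and killed processes in $C^{1,1}$ sets. We give a short
proof of their three main theorems, for the full range of parameters. It rests on an elementary
inequality: if $k$ is the jump kernel regularized at scale $t^{1/\alpha}$, then
$k*k*k\le C\,k*k$. One application of the strong Markov property turns this inequality into the
sharp upper bound, and the conservative heat kernel is comparable to $k*k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Introduction and background}
Let $D\subset\R^d$ be open and let $\alpha\in(0,2)$. This paper concerns the heat kernels of the operators
\[
Lf(x)=\mathrm{p.v.}\int_D\big(f(y)-f(x)\big)J(x,y)\,dy-\kappa(x)f(x),
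\qquad J(x,y)=\frac{\sB(x,y)}{|x-y|^{d+\alpha}} .
\]
If $\sB$ is comparable to a constant and there is no killing, the process crosses a long distance by a
single jump, and the heat kernel is comparable to $t^{-d/\alpha}\wedge tJ(x,y)$; see \cite{CK03}.
For the effect of killing in that setting, see \cite{BGR10,BGR14,CKS10}.

The picture changes when $\sB$ vanishes at $\partial D$. Working in the half-space, Cho, Kim, Song
and Vondra\v{c}ek \cite{CKSV23} discovered that two jumps can be more likely than one. They developed
the potential theory for general sets in \cite{CKSV24}, and proved sharp heat kernel estimates in
bounded sets in \cite{CKSV25}. Their upper bound is reached through three inductions
\cite[Lemmas 4.5, 6.2 and 6.3]{CKSV25} and a case analysis of space-time integrals
\cite[Lemmas 6.5--6.7]{CKSV25}. Their lower bound passes through interior near-diagonal estimates and
lifted points. The recent paper \cite{CKSV26}, on kernels that blow up at the boundary, follows
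a similar route for its lower bound. We know of no other proof of the results of \cite{CKSV25}.

Here we prove these results by explaining directly why a third jump is never needed. Of the two
intermediate points of a three-jump path, the one closer to the boundary can be integrated out at a
bounded cost. This takes a few lines (Lemma \ref{l:key}), and it removes the need for the inductions
and the case analysis.

No result of \cite{CKSV25} is used. Apart from the construction of the processes, we take two
estimates from \cite{CKSV24}, both of which are also starting points of \cite{CKSV25}. One is the
rough bound $\op(t,x,y)\le C(t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha})$, which does not see the decay
of $\sB$. The other, needed only in the killed case, is the time-independent exit estimate that
identifies the boundary exponent.

\subsection{Conservative case}
Throughout, $D\subset\R^d$, $d\ge2$, is a bounded Lipschitz open set and
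$\delta(x)=\operatorname{dist}(x,\partial D)$. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if
$f\lesssim g\lesssim f$.

Let $\Phi_1,\Phi_2,\ell$ be positive Borel functions on $(0,\infty)$, equal to $1$ on $[1,\infty)$.
Assume that each $\Phi_i$ is almost increasing, with lower and upper Matuszewska indices
$0\le\beta_i\le\beta_i^*<\infty$ at zero. Thus for every $\eps>0$ and $0<s\le s'\le1$,
\begin{equation}\label{e:Phi}
(s'/s)^{(\beta_i-\eps)_+}\lesssim \Phi_i(s')/\Phi_i(s)\lesssim (s'/s)^{\beta_i^*+\eps},
\end{equation}
with constants depending on $\eps$. Assume also that, in the same sense,
\begin{equation}\label{e:ell}
(s'/s)^{-(\eps\wedge\beta_1)}\lesssim \ell(s')/\ell(s)\lesssim (s'/s)^{\eps\wedge\beta_2}.
\end{equation}
Put $\Phi_0=\Phi_1\ell$ and define a symmetric function $F$ on $(0,\infty]^2$ by
\[
F(s,u)=\Phi_1(s)\Phi_2(u)\ell(s/u)\quad\text{for }s\le u\le1,
\qquad F(s,u)=F(s\wedge1,u\wedge1).
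\]
Let $\sB:D\times D\to(0,\infty)$ be a symmetric Borel function. The following is condition (A1) of
\cite{CKSV25}.

\medskip
\noindent\textbf{(A1)} $\ \sB(x,y)\asymp F\big(\delta(x)/|x-y|,\ \delta(y)/|x-y|\big)$ for $x,y\in D$.
\medskip

Let $\oY$ be the Hunt process on $\oD$ associated with the closure of the form
$\frac12\iint_{D\times D}(f(x)-f(y))^2J(x,y)\,dx\,dy$ on Lipschitz functions, and let $\op$ be its
transition density. For $t>0$ and $x,y\in\oD$, write
\begin{equation}\label{e:abr}
r=|x-y|,\qquad a=\delta(x)\vee t^{1/\alpha},\qquad b=\delta(y)\vee t^{1/\alpha},
\end{equation}
and set
\[
A(t,x,y)=F(a/r,b/r),\qquad A_0(t,x,y)=\Phi_0(a/r)\Phi_0(b/r).
\]
In \cite{CKSV25} these are called $A_{\Phi_1,\Phi_2,\ell}$ and $A_{\Phi_0,\Phi_0,1}$.

Fix any unit vectors $\bn_x$, $x\in\oD$, and constants $\eta_1,\eta_2\in(0,1]$ such that
\begin{equation}\label{e:lift}
B\big(x+u\bn_x,\ \eta_2(\delta(x)+u)\big)\subset D\qquad\text{for all }x\in\oD,\ 0<u\le\eta_1,
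\end{equation}
and let $\eps_1=\frac14\wedge(\eta_1/\operatorname{diam}D)$.

\begin{remark}
Such vectors exist. Near $\partial D$, take the vertical direction of a Lipschitz chart at a nearest
boundary point; elsewhere, take any direction. In \cite{CKSV25}, $\bn_x$ points away from a nearest
boundary point, and \eqref{e:lift} is asserted for that choice. This is correct in $C^{1,1}$ sets, but
can fail in Lipschitz sets: in $(0,1)^2$, the point $x=(2s,s)$ with $s$ small has
$\delta(x+u\bn_x)\le2s$. We therefore allow every choice satisfying \eqref{e:lift}. This includes the
choice of \cite{CKSV25} whenever it has the asserted property.
\end{remark}

The next two theorems are \cite[Theorems 1.2 and 1.4]{CKSV25}.

\begin{thm}\label{t:main}
Assume \textup{(A1)} and $\beta_1^*<\alpha+\beta_1$. Let $T>0$ and $x,y\in\oD$.

\textup{(i)} Let $0<t\le T$. If $t^{1/\alpha}\ge\eps_1|x-y|/2$, then $\op(t,x,y)\asymp t^{-d/\alpha}$.
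Otherwise
\[
\op(t,x,y)\asymp\frac{t^2}{|x-y|^{d+\alpha}}\big[I(t,x,y)+I(t,y,x)\big],
\]
where
\[
I(t,x,y)=\int_{t^{1/\alpha}}^{\eps_1|x-y|}A(t,x,x+u\bn_x)\,A(t,x+u\bn_x,y)\,\frac{du}{u^{1+\alpha}} .
\]

\textup{(ii)} If $t\ge T$, then $\op(t,x,y)\asymp1$.
\end{thm}

\begin{thm}\label{t:explicit}
Under the same assumptions, for $0<t\le T$ and $x,y\in\oD$, and with the notation \eqref{e:abr},
\[
\op(t,x,y)\asymp\Big(t^{-d/\alpha}\wedge\frac{t}{r^{d+\alpha}}\Big)
\Big[A(t,x,y)+\Big(1\wedge\frac t{r^\alpha}\Big)A_0(t,x,y)\,\Theta\Big]
\]
in each of the following cases.

\textup{(i)} $\beta_2^*<\alpha+\beta_1$ and $\Theta=0$.

\textup{(ii)} $\beta_2>\alpha+\beta_1^*$ and $\Theta=1$.

\textup{(iii)} $\Phi_1(s)=s^{\beta_1}$ and $\Phi_2(s)=s^{\alpha+\beta_1}\phi(s)$ on $(0,1]$, where both
Matuszewska indices of $\phi$ are zero, and
\[
\Theta=\int_{(a\vee b)\wedge r}^r\frac{\ell(a/u)\,\ell(b/u)\,\phi(u/r)}{\ell(a/r)\,\ell(b/r)}\,\frac{du}u .
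\]
\end{thm}

\subsection{Killed case}
Now let $D$ be a bounded $C^{1,1}$ open set and let $\kappa\ge0$ be a Borel function on $D$. Let $Y^\kappa$ be
$\oY$ killed upon reaching $\partial D$ and at rate $\kappa$. Its lifetime is $\zeta^\kappa$ and its
transition density is $p^\kappa$. Subsection \ref{ss:cond} recalls the conditions (K), (A2) and (A3),
and the exponent $q\in(0,\alpha+\beta_1)$ that they determine. The following is
\cite[Theorem 1.7]{CKSV25}.

\begin{thm}\label{t:killed}
Assume \textup{(A1)--(A3)}, \textup{(K)} and $\beta_1^*<\alpha+\beta_1$. Let $T>0$ and $x,y\in D$.

\textup{(i)} For $0<t\le T$,
\[
p^\kappa(t,x,y)\asymp\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^q
\Big(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Big)^q\,\op(t,x,y)
\asymp\P_x(\zeta^\kappa>t)\,\P_y(\zeta^\kappa>t)\,\op(t,x,y).
\]

\textup{(ii)} The largest eigenvalue $-\lambda_1$ of the generator of $Y^\kappa$ is negative, and for
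$t\ge T$,
\[
p^\kappa(t,x,y)\asymp e^{-\lambda_1t}\delta(x)^q\delta(y)^q
\asymp e^{-\lambda_1t}\,\P_x(\zeta^\kappa>1)\,\P_y(\zeta^\kappa>1).
\]
\end{thm}

\subsection{Organization of the paper and roadmap of the proofs}
Section \ref{s:prelim} states what is taken from \cite{CKSV24}. Section \ref{s:kernel} is
deterministic. It introduces the one-jump kernel $k$ and the two-jump kernel $H=k*k$, proves
$k*H\lesssim H$, and evaluates $H$. Section \ref{s:exit} estimates exit times and survival
probabilities. The lower bound, in Section \ref{s:lower}, uses two jumps even for nearby points, so no
near-diagonal estimate is needed. The upper bound, in Section \ref{s:upper}, comes from one first-exit
inequality, applied once to $\oY$ and once to $Y^\kappa$. Section \ref{s:proofs} concludes.

Several ideas come from earlier work. The two-jump form of the answer is due to \cite{CKSV23,CKSV25}.
The power counting in Lemma \ref{l:key} also occurs in \cite[Lemmas 3.3 and 8.5]{CKSV25}, where it is
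used to estimate other integrals. Kaleta and Sztonyk \cite{KS12,KS14} derive heat kernel bounds from
convolution conditions of the type $k*k\lesssim k$. That condition fails here in general, and
$k*k*k\lesssim k*k$ is its analogue of the next order. Bounding a heat kernel from above and below
through a first exit and the L\'evy system is a standard method \cite{BGR10,BGR14,CK03,CKS10}.
Lemma \ref{l:exit} is standard too, and the large-time argument is a simple case of intrinsic
ultracontractivity \cite{DS84}. Our contribution is the three-jump inequality and the reduction of
the upper bounds to it, together with the short derivations in Sections \ref{s:exit} and \ref{s:lower}.

Constants may depend on $\alpha,D,\sB,\kappa,T$ and on fixed auxiliary parameters, but never on
points, times or radii. We write $B_D(x,r)=B(x,r)\cap D$, use the convention $0^0=1$, and set
$J(x,y)=0$ if $x$ or $y$ lies in $\partial D$.

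\section{Conditions (K), (A2), (A3) and preliminary results}\label{s:prelim}

\subsection{The conditions}\label{ss:cond}
These are conditions (K3), (B5) and (B3) of \cite{CKSV24}. We use them only through Theorem
\ref{t:exit} and the bound $\kappa\lesssim\delta^{-\alpha}$. Let $(\widehat R,\Lambda)$ be $C^{1,1}$
characteristics of $D$ with $\widehat R\le1\wedge(2\Lambda)^{-1}$. For $Q\in\partial D$ we use coordinates
$x=(\tilde x,x_d)$ centered at $Q$ in which $B_D(Q,\widehat R)$ is the part of the ball above the graph
of a $C^{1,1}$ function $\Psi$ with $\Psi(0)=0$ and $\nabla\Psi(0)=0$.

\medskip
\noindent\textbf{(K)} For some $\kappa_0\ge0$ and $\eps_0>0$, we have
$|\kappa(x)-\kappa_0\sB(x,x)\delta(x)^{-\alpha}|\lesssim\delta(x)^{\eps_0-\alpha}$ when $\delta(x)<1$, and
$\kappa(x)\lesssim1$ otherwise. If $\alpha\le1$, then $\kappa_0>0$.

\medskip
\noindent\textbf{(A2)} There are $\nu\in(0,1]$, $\gamma_1,\gamma_2>0$, and finitely many Borel functions
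$\mathbf F^i\ge0$ on $\{x_d>-1\}$ and $\mu^i\asymp1$ on $D$ with the following property. Let
$Q\in\partial D$ and $R=\widehat R/8$, and let $x,y$ lie in
$\{w:|\tilde w|<R/4,\ 4R^{-\nu}|\tilde w|^{1+\nu}<w_d<R/2\}$. If $m_+$ and $m_-$ are the largest and the
smallest of $\delta(x),\delta(y),|x-y|$, then
\[
\Big|\sB(x,y)-\sum_i\mu^i(z)\,\mathbf F^i\big((y-x)/x_d\big)\Big|
\lesssim(m_+/m_-)^{\gamma_1}m_+^{\gamma_2},\qquad z\in\{x,y\}.
\]
If $\kappa_0=0$, set $q=\alpha-1$. If $\kappa_0>0$, it is further required that the sum have one term,
with $\mu^1(z)=\sB(z,z)$, and that for some $q\in((\alpha-1)_+,\alpha+\beta_1)$,
\[
\kappa_0=\int_{\R^{d-1}}\int_0^1\frac{(s^q-1)(1-s^{\alpha-1-q})}{(1-s)^{1+\alpha}}\,
\frac{\mathbf F\big((s-1)\tilde u,\,s-1\big)}{(1+|\tilde u|^2)^{(d+\alpha)/2}}\,ds\,d\tilde u,
\]
where $\mathbf F(y)=\frac12[\mathbf F^1(y)+\mathbf F^1(-y/(1+y_d))]$. This $q$ is unique by
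\cite[Lemma 6.3]{CKSV24}.

\medskip
\noindent\textbf{(A3)} If $\alpha\ge1$, then for some $\gamma_0>\alpha-1$ and all $x,y\in D$,
\[
|\sB(x,x)-\sB(x,y)|\lesssim\big(|x-y|/(\delta(x)\wedge\delta(y)\wedge1)\big)^{\gamma_0}.
\]

\subsection{Preliminary results}
By \cite[Section 4 and Lemma 9.2]{CKSV24}, the process $\oY$ is conservative, $\oY$ and $Y^\kappa$ can be
started from every point of $\oD$ and $D$ respectively, and $\op$ and $p^\kappa$ are symmetric and jointly
continuous. The two estimates we need are the following.

\begin{prop}[{\cite[Proposition 4.2]{CKSV24}}]\label{p:rough}
Under \textup{(A1)}, $\op(t,x,y)\lesssim t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$ for $0<t\le1$ and
$x,y\in\oD$.
\end{prop}

\begin{thm}[{\cite[Theorem 7.4]{CKSV24}}]\label{t:exit}
Let $D$ be $C^{1,1}$ and assume \textup{(A1)--(A3)} and \textup{(K)}. For $Q\in\partial D$ let
$U(r)=\{x\in D:|\tilde x|<r,\ 0<x_d-\Psi(\tilde x)<r\}$. Uniformly in $Q$, in small $r$ and in $x\in U(r/4)$,
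\[
\P_x\big(Y^\kappa\text{ is alive at its first exit from }U(r)\big)\asymp(\delta(x)/r)^q .
\]
\end{thm}

From now on $Y$ is either of the two processes, with density $p$, semigroup $P_t$ and lifetime $\zeta$.
For $Y=\oY$ we put $q=0$. Let $\tau_r$ be the first exit time of $Y$ from $B(Y_0,r)$, where death counts
as an exit. Objects with a bar always refer to $\oY$. Put
\[
\omega_r(x)=1\wedge(\delta(x)/r).
\]
The constant $r_0\in(0,1]$ will be decreased finitely many times.

For small $r$ we have $B_D(Q,2r/3)\subset U(r)\subset B_D(Q,2r)$. Hence, if $|x-Q|=\delta(x)<r/24$, then
$x\in U(r/16)$ and $U(r/4)\subset B_D(x,r)\subset U(3r)$. The probability of being alive at the exit
from a set decreases with the set. So for $r\le r_0$ and $Y=Y^\kappa$, Theorem \ref{t:exit} gives
\begin{equation}\label{e:exit}
\P_x(\tau_r<\zeta)\lesssim\omega_r(x)^q\ \text{ for all }x,\qquad
\P_x(\tau_r<\zeta)\gtrsim\omega_r(x)^q\ \text{ if }\delta(x)<r/24 .
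\end{equation}

Both processes have a L\'evy system with kernel $J$; see \cite[Appendix A]{CK08}. Let $f\ge0$ be bounded
and vanish on $B(x,\rho)$, and let $\tau=\tau_\rho$. The strong Markov property at $\tau$, with the L\'evy
system applied to the exits that land outside $B(x,2\rho)$, gives
\begin{equation}\label{e:first}
\begin{split}
P_sf(x)={}&\E_x\big[P_{s-\tau}f(Y_\tau);\ \tau\le s,\ \tau<\zeta,\ |Y_\tau-x|<2\rho\big]\\
&+\E_x\int_0^{\tau\wedge s}\int_{D\setminus B(x,2\rho)}J(Y_v,z)\,P_{s-v}f(z)\,dz\,dv .
\end{split}
\end{equation}

Finally, fix a small $\eps>0$ and put $\lb=(\beta_1-\eps)_+$, $\ub=\beta_1^*+\eps$ and
$N=(\beta_1^*\vee\beta_2^*)+\eps$. We choose $\eps$ so that
\begin{equation}\label{e:exponents}
\ub<\alpha+\lb,\qquad q<\alpha+\lb,
\end{equation}
and so that $N<\alpha+\lb$ in case (i) of Theorem \ref{t:explicit}.

\section{Results related to the one-jump kernel}\label{s:kernel}

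\begin{lemma}\label{l:F}
Let $0<s\le s'$ and $u>0$.

\textup{(i)} $F(s,u)\lesssim F(s',u)\lesssim(s'/s)^NF(s,u)$.

\textup{(ii)} If $s'\le u$, then $F(s',u)\lesssim(s'/s)^{\ub}F(s,u)$. If $s'\le u\wedge1$, then
$F(s,u)\lesssim(s/s')^{\lb}F(s',u)$.

\textup{(iii)} $F(s,u)\lesssim F(s,1)=\Phi_0(s)\lesssim(s\wedge1)^{\lb}$.
\end{lemma}

\begin{proof}
Truncation at $1$ does not increase $s'/s$, so we may assume $s',u\le1$. The ratio $F(s',u)/F(s,u)$ equals
\[
\frac{\Phi_1(s')\ell(s'/u)}{\Phi_1(s)\ell(s/u)}\ \text{ if }s'\le u,\qquad
\frac{\Phi_2(s')\ell(u/s')}{\Phi_2(s)\ell(u/s)}\ \text{ if }u\le s .
\]
By \eqref{e:Phi} and \eqref{e:ell}, up to constants, the first lies between $(s'/s)^{\lb}$ and
$(s'/s)^{\ub}$, and the second between $1$ and $(s'/s)^N$. Here \eqref{e:ell} supplies the
monotonicity of $\ell$ needed when $\beta_1=0$ or $\beta_2=0$. If $s<u<s'$, pass through $F(u,u)$. This
proves (i) and (ii), and (iii) follows from them.
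\end{proof}

Let $0<\rho\le1\vee T^{1/\alpha}$. For $x,y\in\oD$ put $h(x)=\delta(x)\vee\rho$ and $r_{xy}=|x-y|\vee\rho$.
Then $h$ is $1$-Lipschitz and $r_{xy}\le r_{xz}+r_{zy}$. Define
\[
k_\rho(x,y)=\frac{\rho^\alpha}{r_{xy}^{d+\alpha}}\,F\Big(\frac{h(x)}{r_{xy}},\frac{h(y)}{r_{xy}}\Big),
\qquad H_\rho=k_\rho*k_\rho,
\]
where $(K*K')(x,y)=\int_DK(x,z)K'(z,y)\,dz$. For $t=\rho^\alpha$ we have
$k_\rho(x,y)=(t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha})A(t,x,y)$. We drop the subscript from
$k_\rho,H_\rho,\omega_\rho$ when the scale is $\rho$.

\begin{lemma}\label{l:k}
Fix $M\ge1$.

\textup{(i)} If $|x-x'|\vee|y-y'|\le M\rho$ and $M^{-1}\le\rho'/\rho\le M$, then
$k_{\rho'}(x',y')\asymp k(x,y)$ and $H_{\rho'}(x',y')\asymp H(x,y)$.

\textup{(ii)} $\int_Dk(x,z)\,dz\lesssim1$ and $k\lesssim H\lesssim\rho^{-d}$. If $|x-y|\le M\rho$, then
$k(x,y)\asymp H(x,y)\asymp\rho^{-d}$.

\textup{(iii)} If $|x-y|\ge\rho$, then
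$\omega(x)^N\omega(y)^Nk(x,y)\lesssim\rho^\alpha J(x,y)\lesssim\omega(x)^{\lb}k(x,y)$.
\end{lemma}

\begin{proof}
(i) The quantities $h(x),h(y),r_{xy}$ change by bounded factors. Use Lemma \ref{l:F}(i), and integrate
for $H$.

(ii) The upper bounds hold because $F$ is bounded. We have $k(x,z)=\rho^{-d}$ for $z\in B_D(x,\rho)$, and
$|B_D(x,\rho)|\gtrsim\rho^d$ by \eqref{e:lift}. With (i), this gives the lower bounds.

(iii) Let $r=|x-y|$. Since $\omega=\delta/h$, the lower bound follows from (A1) and Lemma \ref{l:F}(i). Next,
$\sB(x,y)\lesssim F(\delta(x)/r,h(y)/r)$. If $\delta(x)\ge\rho$, we are done. Otherwise, apply the second
part of Lemma \ref{l:F}(ii) with $s=\delta(x)/r$ and $s'=\rho/r$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{l:key}
For all $x,y\in\oD$,
\[
\int_{\{z\in D:\ h(z)\le h(y)\}}k(x,z)\,k(z,y)\,dz\lesssim k(x,y).
\]
\end{lemma}

\begin{proof}
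Let $r=r_{xy}$ and $h(z)\le h(y)$. Either $r_{xz}\ge r/2$ or $r_{zy}\ge r/2$.

If $r_{xz}\ge r/2$, then $k(x,z)\lesssim k(x,y)$ by Lemma \ref{l:F}(i). Since $\int k(z,y)\,dz\lesssim1$,
these $z$ contribute at most $Ck(x,y)$.

If $r_{zy}\ge r/2$, put $\lambda=1\vee(r_{xz}/h(x))$. Then $h(z)\le2\lambda h(x)$ and
$\lambda\le r_{xz}/\rho$. Because $h(z)\le h(y)$, Lemma \ref{l:F}(i) and (ii) give
\[
k(z,y)\lesssim\frac{\rho^\alpha}{r^{d+\alpha}}F\Big(\frac{h(z)}r,\frac{h(y)}r\Big)
\lesssim\lambda^{\ub}\,k(x,y).
\]
Lemma \ref{l:F}(iii) gives $k(x,z)\lesssim\lambda^{-\lb}\rho^\alpha r_{xz}^{-d-\alpha}$. So these $z$ contribute
at most a constant times
\[
k(x,y)\int_{\R^d}\frac{\rho^\alpha}{r_{xz}^{d+\alpha}}\Big(\frac{r_{xz}}\rho\Big)^{\ub-\lb}dz
=k(x,y)\int_{\R^d}(1\vee|z|)^{\ub-\lb-d-\alpha}\,dz .
\]
The last integral is finite by \eqref{e:exponents}.
\end{proof}

\begin{corollary}[Three-jump inequality]\label{c:three}
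$k*H\lesssim H$, and hence $H*H\lesssim H$.
\end{corollary}

\begin{proof}
Write $k*H(x,y)=\iint k(x,z)k(z,w)k(w,y)\,dz\,dw$. On $\{h(z)\le h(w)\}$, integrate out $z$ by Lemma
\ref{l:key}. On $\{h(w)<h(z)\}$, integrate out $w$ by the same lemma and symmetry. Each part is at most
$CH(x,y)$. Finally, $H*H=k*(k*H)$.
\end{proof}

It remains to evaluate $H$. With $t=\rho^\alpha$ and the notation \eqref{e:abr}, so that $a=h(x)$ and
$b=h(y)$, define
\[
g(u)=g_{x,y}(u)=\Phi_0(a/u)\,F\big((a\vee u)/r,\ b/r\big),\qquad u>0 .
\]

\begin{lemma}\label{l:H}
If $\rho=t^{1/\alpha}<\eps_1r/2$, then
\[
I(t,x,y)\asymp\int_\rho^r g(u)\frac{du}{u^{1+\alpha}}\qquad\text{and}\qquad
H(x,y)\asymp\frac{t^2}{r^{d+\alpha}}\big[I(t,x,y)+I(t,y,x)\big].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:F}, $g(u)\asymp g(u')$ when $u\asymp u'$, and $g$ is almost decreasing on $[r,\infty)$.
Since $\eps_1r>2\rho$, it follows that
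\begin{equation}\label{e:g}
\int_\rho^{\eps_1r}\frac{g(u)\,du}{u^{1+\alpha}}\asymp\int_\rho^{r}\frac{g(u)\,du}{u^{1+\alpha}}
\asymp\frac{g(\rho)}{\rho^\alpha}+\int_\rho^\infty\frac{g(u)\,du}{u^{1+\alpha}} .
\end{equation}
For $\rho\le u\le\eps_1r$, let $B_u=B(x+u\bn_x,\eta_2u/2)\subset D$. Every $z\in B_u$ satisfies
$u/2\le|z-x|\le3u/2$, $|z-y|\asymp r$ and, by \eqref{e:lift}, $h(z)\asymp a\vee u$. Hence
\[
A(t,x,z)A(t,z,y)\asymp g(u),\qquad k(x,z)k(z,y)\asymp t^2(ru)^{-d-\alpha}g(u).
\]
Taking for $z$ the center of $B_u$ proves the first claim. Any fixed $z$ satisfies
$\int \mathbf 1_{B_u}(z)\,du/u\le\log3$, so
\[
H(x,y)\gtrsim\int_\rho^{\eps_1r}\int_{B_u}k(x,z)k(z,y)\,dz\,\frac{du}u
\asymp\frac{t^2}{r^{d+\alpha}}\,I(t,x,y).
\]
Conversely, let $|z-x|\le|z-y|$ and $u=r_{xz}$. Then $r_{zy}\ge r/2$ and $h(z)\le2(a\vee u)$, so Lemma
\ref{l:F} gives $k(x,z)k(z,y)\lesssim t^2(ru)^{-d-\alpha}g(u)$. By polar coordinates and \eqref{e:g}, these
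$z$ contribute at most $Ct^2r^{-d-\alpha}I(t,x,y)$ to $H(x,y)$. Exchanging $x$ and $y$ in both bounds
finishes the proof.
\end{proof}

\section{Preliminary estimates of exit times}\label{s:exit}

\begin{lemma}\label{l:exit}
Let $r\le r_0$ and $s>0$.

\textup{(i)} $\P_x(\overline\tau_r\le s)\lesssim s/r^\alpha$. If $\delta(x)\ge2r$, then also
$\P_x(\tau_r\le s)\lesssim s/r^\alpha$.

\textup{(ii)} From any starting point, the probability that $Y$ stays in a given ball of radius $r$ up
to time $s$ is at most $2e^{-cs/r^\alpha}$.
\end{lemma}

\begin{proof}
(i) We may assume $s\le r^\alpha$. By Proposition \ref{p:rough},
$\P_z(|\oY_v-z|\ge r/2)\lesssim s/r^\alpha$ for all $z$ and $v\le s$. If $\overline\tau_r\le s$, then $\oY_s$ is at
distance at least $r/2$ from $x$ or from $\oY_{\overline\tau_r}$. The strong Markov property gives the first
bound. If $\delta(x)\ge2r$, then $B(x,r)$ stays away from $\partial D$, and the killing rate in it is at most
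$Cr^{-\alpha}$. This gives the second bound.

(ii) By Proposition \ref{p:rough}, for a large constant $L$ with $Lr_0\le1$, the probability of being in the
ball at time $(Lr)^\alpha$ is at most $CL^{-d}\le1/2$. Apply the Markov property repeatedly.
\end{proof}

\begin{lemma}\label{l:survival-upper}
Let $\rho\le r_0$ and fix $\theta\in(0,1]$. Then
\begin{gather}
\E_x\int_0^{\tau_\rho}\omega(Y_s)^{\lb}\,ds\lesssim\rho^\alpha\,\omega(x)^q,\label{e:occupation}\\
p(s,x,y)\lesssim\rho^{-d}\,\omega(x)^q\qquad\text{for }\theta\rho^\alpha\le s\le\rho^\alpha.\label{e:diag}
\end{gather}
\end{lemma}

\begin{proof}
For $Y=\oY$ this follows from Lemma \ref{l:exit}(ii) and Proposition \ref{p:rough}. Let $Y=Y^\kappa$. Put
$\rho_j=2^{-j}\rho$, and let $n\ge0$ be the least integer with $\rho_n\le\delta(x)$. Let $\sigma_j=\tau_{\rho_j}$
for $0\le j\le n$, and $\sigma_{n+1}=0$. Then $\tau_\rho=\sum_{j=0}^n\Delta_j$ with
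$\Delta_j=\sigma_j-\sigma_{j+1}$.

We have $\P_x(\sigma_{j+1}<\zeta)\lesssim2^{jq}\omega(x)^q$. For $j<n$ this is \eqref{e:exit}, and for $j=n$ it
holds because $2^n\omega(x)\ge1$. By the strong Markov property at $\sigma_{j+1}$ and Lemma \ref{l:exit}(ii),
\begin{equation}\label{e:dyadic}
\P_x(\Delta_j>s)\lesssim2^{jq}\,\omega(x)^q\,e^{-cs/\rho_j^\alpha}.
\end{equation}
Before time $\sigma_j$ we have $\omega(Y_s)\le3\cdot2^{-j}$. So the left side of \eqref{e:occupation} is at most
\[
C\sum_j2^{-j\lb}\,\E_x\Delta_j\lesssim\rho^\alpha\omega(x)^q\sum_{j\ge0}2^{-j(\alpha+\lb-q)},
\]
and the series converges by \eqref{e:exponents}.

Next let $s_j=c_12^{-j\alpha/2}\rho^\alpha$, with $c_1$ chosen so that $\sum_{j\ge0}s_j=\theta\rho^\alpha/2$. By
\eqref{e:exit} and \eqref{e:dyadic},
\[
\P_x(\zeta>\theta\rho^\alpha/2)\le\P_x(\tau_\rho<\zeta)+\sum_j\P_x(\Delta_j>s_j)
\lesssim\omega(x)^q\Big(1+\sum_{j\ge0}2^{jq}e^{-cc_12^{j\alpha/2}}\Big)\lesssim\omega(x)^q .
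\]
Now \eqref{e:diag} follows from $p(s,x,y)\le\P_x(\zeta>s/2)\sup_z\op(s/2,z,y)$ and Proposition
\ref{p:rough}.
\end{proof}

\begin{lemma}\label{l:survival-lower}
There is $\theta_*\in(0,1]$ such that $\P_x(\tau_\rho>\theta_*\rho^\alpha)\gtrsim\omega(x)^q$ for all
$\rho\le r_0$ and all $x$.
\end{lemma}

\begin{proof}
For $Y=\oY$ this is Lemma \ref{l:exit}(i). Let $Y=Y^\kappa$. We shall choose $\eta\in(0,1/24)$ and then
$\theta_*$; the constants below depend on neither.

Suppose $\delta(x)\le\eta\rho$ and let $\sigma=\tau_{\eta\rho}$. On $\{\tau_\rho<\zeta\}$, either
$\tau_\rho>\theta_*\rho^\alpha$ or one of the following events occurs:
\begin{itemize}
\item[$E_1$:] $\sigma<\zeta$ and $|Y_\sigma-x|\ge\rho/2$;
\item[$E_2$:] $\sigma<\zeta$, and within time $\theta_*\rho^\alpha$ after $\sigma$ the process leaves
$B(Y_\sigma,\rho/2)$ alive.
\end{itemize}
For $z\in B_D(x,\eta\rho)$ we have $\delta(z)/\rho\le2\eta\,\omega_{\eta\rho}(z)$. So by Lemma \ref{l:F}(iii),
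\[
\int_{D\setminus B(x,\rho/2)}J(z,w)\,dw\lesssim\rho^{-\alpha}\eta^{\lb}\,\omega_{\eta\rho}(z)^{\lb}.
\]
The L\'evy system and \eqref{e:occupation} at scale $\eta\rho$ give
\[
\P_x(E_1)\lesssim\eta^{\alpha+\lb}\omega_{\eta\rho}(x)^q=\eta^{\alpha+\lb-q}\omega(x)^q .
\]
By \eqref{e:exit} and Lemma \ref{l:exit}(i), $\P_x(E_2)\lesssim\theta_*\eta^{-q}\omega(x)^q$. The lower bound in
\eqref{e:exit} now yields
\[
\P_x(\tau_\rho>\theta_*\rho^\alpha)\ge\big(c-C\eta^{\alpha+\lb-q}-C\theta_*\eta^{-q}\big)\,\omega(x)^q .
\]
Choose $\eta$ and then $\theta_*$ so that the bracket is at least $c/2$.

If $\delta(x)>\eta\rho$, apply Lemma \ref{l:exit}(i) with $r=\eta\rho/2$. After decreasing $\theta_*$, it gives
$\P_x(\tau_\rho>\theta_*\rho^\alpha)\ge1/2$.
\end{proof}

\section{Lower bound}\label{s:lower}

\begin{prop}\label{p:lower}
Fix $\theta\in(0,\theta_*]$. For $\rho\le r_0$ and $t=\theta\rho^\alpha$,
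\[
p(2t,x,y)\gtrsim\omega(x)^q\,\omega(y)^q\,H(x,y).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: staying away from the boundary.} Let $t/3\le s\le t$. Since $D$ is Lipschitz,
$|\{z\in B_D(x,\rho):\omega(z)<\eta\}|\lesssim\eta\rho^d$ for $\eta\in(0,1)$. By Lemma
\ref{l:survival-lower} and \eqref{e:diag},
$\P_x(s<\tau_\rho,\ \omega(Y_s)\ge\eta)\ge(c-C\eta)\,\omega(x)^q$. Fixing a small $\eta$, we get
\begin{equation}\label{e:mass}
\E_x\big[\omega(Y_s)^N;\ s<\tau_\rho\big]\gtrsim\omega(x)^q .
\end{equation}

\textbf{Step 2: one jump.} Let $|x-y|\ge3\rho$. Apply \eqref{e:first} to the normalized indicators of
$B_D(y,1/n)$, and let $n\to\infty$. By continuity of $p$ and Fatou's lemma,
\[
p(t,x,y)\ge\int_{t/3}^{2t/3}\E_x\Big[\int_{B_D(y,\rho)}J(Y_s,z)\,p(t-s,y,z)\,dz;\ s<\tau_\rho\Big]ds .
\]
In this integral $J(Y_s,z)\gtrsim\rho^{-\alpha}\omega(Y_s)^N\omega(z)^Nk(x,y)$, by Lemma \ref{l:k}(i) and (iii).
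Using \eqref{e:mass} at $x$ and at $y$, we obtain
\begin{equation}\label{e:one}
p(t,x,y)\gtrsim\omega(x)^q\,\omega(y)^q\,k(x,y).
\end{equation}

\textbf{Step 3: two jumps.} Let $x,y$ be arbitrary. Put $K(z)=k(x,z)k(z,y)$ and
\[
G=\{z\in D:\ \delta(z)\ge\rho,\ |z-x|\ge3\rho,\ |z-y|\ge3\rho\}.
\]
The semigroup property and \eqref{e:one} give $p(2t,x,y)\gtrsim\omega(x)^q\omega(y)^q\int_GK$.

Let $M$ be a large constant, assume $Mr_0\le\eta_1$, and put $u=M\rho/2$. For $z\in D$, the ball
$B(z+u\bn_z,\eta_2u/2)$ lies in $B_D(z,M\rho)\cap\{\delta\ge\rho\}$, and its volume exceeds
$2|B(0,3\rho)|+\rho^d$. Hence $|G\cap B(z,M\rho)|\ge\rho^d$. By Lemma \ref{l:k}(i) and Fubini's theorem,
\[
H(x,y)=\int_DK(z)\,dz\lesssim\rho^{-d}\int_D\int_{G\cap B(z,M\rho)}K(w)\,dw\,dz\lesssim\int_GK .\qedhere
\]
\end{proof}

\section{Upper bound}\label{s:upper}

In this section $\rho\le r_0$, and $f$ is a bounded probability density supported in $B_D(y,\rho)$.
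Constants do not depend on $f$.

\begin{lemma}\label{l:step}
Suppose that $P_vf(z)\le MH(z,y)$ whenever $v\le s$ and $|z-y|\ge2\rho$. Then for $|x-y|\ge4\rho$,
\[
P_sf(x)\le C(M+1)H(x,y)\Big[\P_x(\tau_\rho\le s,\ \tau_\rho<\zeta)
+\rho^{-\alpha}\,\E_x\int_0^{\tau_\rho\wedge s}\omega(Y_v)^{\lb}\,dv\Big],
\]
where $C$ does not depend on $M$ or $s$.
\end{lemma}

\begin{proof}
We use \eqref{e:first}. In its first term, $|Y_\tau-y|\ge2\rho$ and $H(Y_\tau,y)\asymp H(x,y)$ by Lemma
\ref{l:k}(i). In its second term, $J(Y_v,z)\lesssim\rho^{-\alpha}\omega(Y_v)^{\lb}k(x,z)$ by Lemma
\ref{l:k}(i) and (iii). By symmetry, $\int_DP_{s-v}f\le1$. Splitting at $|z-y|=2\rho$, we get
\[
\int_Dk(x,z)P_{s-v}f(z)\,dz\le M\,(k*H)(x,y)+\sup_{z\in B_D(y,2\rho)}k(x,z)\lesssim(M+1)H(x,y),
\]
by Corollary \ref{c:three} and Lemma \ref{l:k}(i) and (ii).
\end{proof}

\begin{prop}\label{p:upper}
There is $\theta\in(0,\theta_*]$ such that for $\rho\le r_0$ and $t=\theta\rho^\alpha$,
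\[
p(2t,x,y)\lesssim\omega(x)^q\,\omega(y)^q\,H(x,y).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: the process $\oY$.} Let $M$ be the least nonnegative constant such that
\[
\overline P_sf(x)\le MH(x,y)\qquad\text{for all }s\le\theta\rho^\alpha\text{ and }|x-y|\ge2\rho .
\]
It is finite, because $f$ is bounded and $H\gtrsim k$ is bounded below on $\oD\times\oD$ for fixed $\rho$.

If $2\rho\le|x-y|<4\rho$, then $\overline P_sf(x)\lesssim\rho^{-d}\lesssim H(x,y)$ by Proposition \ref{p:rough}
and Lemma \ref{l:k}(ii). If $|x-y|\ge4\rho$, apply Lemma \ref{l:step} to $\oY$. By Lemma \ref{l:exit}(i), the
bracket there is at most $C\theta$. Therefore
\[
M\le C_1+C_1\theta(M+1),
\]
with $C_1$ independent of $\theta,\rho,y$ and $f$. Fix $\theta=\theta_*\wedge(2C_1)^{-1}$. Then $M\le2C_1+1$.

\textbf{Step 2: the boundary factors.} Since $P_sf\le\overline P_sf$, Lemma \ref{l:step} applies to $Y$ with
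$s=t$ and $M=2C_1+1$. By \eqref{e:exit} and \eqref{e:occupation}, the bracket is at most $C\omega(x)^q$.
Letting $f$ concentrate at $y$, we get
\[
p(t,x,y)\lesssim\omega(x)^qH(x,y)
\]
for $|x-y|\ge4\rho$. For $|x-y|<4\rho$ the same bound follows from \eqref{e:diag} and Lemma \ref{l:k}(ii).
By symmetry, the semigroup property and Corollary \ref{c:three},
\[
p(2t,x,y)\lesssim\omega(x)^q\omega(y)^q\,(H*H)(x,y)\lesssim\omega(x)^q\omega(y)^qH(x,y).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{t:main}, \ref{t:explicit} and \ref{t:killed}}\label{s:proofs}

\begin{proof}[Proofs of Theorems \ref{t:main} and \ref{t:killed}]
Let $t_0=2\theta r_0^\alpha$. Propositions \ref{p:lower} and \ref{p:upper}, with Lemma \ref{l:k}(i) to change
the scale, show that for $t\le t_0$,
\begin{equation}\label{e:master}
p(t,x,y)\asymp\omega_\rho(x)^q\,\omega_\rho(y)^q\,H_\rho(x,y),\qquad\rho=t^{1/\alpha}.
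\end{equation}
At the fixed time $s=t_0\wedge T$ this reads $p(s,x,y)\asymp\delta(x)^q\delta(y)^q$.

For $Y=\oY$, put $\psi=1$ and $\lambda_1=0$. For $Y=Y^\kappa$, the operator $P_s$ is compact, self-adjoint
and positivity preserving on $L^2(D)$. So the generator has a largest eigenvalue $-\lambda_1\le0$, with an
eigenfunction $\psi\ge0$. We take the version with $\psi=e^{\lambda_1s}P_s\psi$ everywhere; then
$\psi\asymp\delta^q$. If $\lambda_1$ were zero, then $\int\psi\,(1-P_s1)=0$, so $P_s1=1$ a.e. This contradicts
$P_s1\lesssim\delta^q$, because $q>0$. In both cases, for $t\ge s$,
\[
p(t,x,y)=P_{t-s}\big[p(s,\cdot,y)\big](x)\asymp\psi(y)\,P_{t-s}\psi(x)
\asymp e^{-\lambda_1t}\delta(x)^q\delta(y)^q .
\]
This gives the large-time bounds. It also extends \eqref{e:master} to all $t\le T$, since $H_\rho\asymp1$
and $\omega_\rho\asymp\delta$ for $s\le t\le T$.

For $Y=\oY$, \eqref{e:master} says that $\op(t,x,y)\asymp H_\rho(x,y)$. Theorem \ref{t:main}(i) follows
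from Lemmas \ref{l:k}(ii) and \ref{l:H}, and the first comparison in Theorem \ref{t:killed}(i) follows as
well.

Finally, $\int_D\omega_\rho(y)^qH_\rho(x,y)\,dy\asymp1$ by Lemma \ref{l:k}(ii) and \eqref{e:lift}.
Integrating \eqref{e:master} in $y$ gives $\P_x(\zeta>t)\asymp\omega_\rho(x)^q$ for $t\le T$. As $T$ is
arbitrary, also $\P_x(\zeta>1)\asymp\delta(x)^q$. This proves the remaining comparisons in Theorem
\ref{t:killed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
Write $\rho=t^{1/\alpha}$, $A=A(t,x,y)$ and $A_0=A_0(t,x,y)$. If $\rho\ge\eps_1r/2$, then $A\asymp1$ while
$A_0$ and $\Theta$ are bounded, so Theorem \ref{t:main} applies.

Let $\rho<\eps_1r/2$. By Theorem \ref{t:main}, Lemma \ref{l:H} and symmetry, it suffices to prove
\begin{equation}\label{e:goal}
S:=t\int_\rho^rg(u)\frac{du}{u^{1+\alpha}}\asymp A+\frac t{r^\alpha}A_0\,\Theta .
\end{equation}
We have $g(u)=A$ for $u\le a$, and $g(u)\asymp A$ for $\rho\le u\le2\rho$. Since $a\ge\rho$, Lemma \ref{l:F}
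gives
\[
g(u)\lesssim(u/\rho)^{N-\lb}A\ \text{ for }u\ge\rho,\qquad
g(u)\lesssim(u/\rho)^{\ub-\lb}A\ \text{ for }\rho\le u\le a\vee b .
\]
In case (i), $N-\lb<\alpha$, so the first bound gives $S\asymp A$. In general, with $m=(a\vee b)\wedge r$,
the second bound and \eqref{e:exponents} give
\[
S\asymp A+t\int_m^rg(u)\frac{du}{u^{1+\alpha}} .
\]
For $m<u<r$, the definition of $F$ gives
\[
g(u)=A_0\,\frac{\Phi_0(a/u)}{\Phi_0(a/r)}\,\frac{\ell(b/u)}{\ell(b/r)}\,\Phi_2(u/r).
\]
In case (iii), substituting this formula gives \eqref{e:goal}. In case (ii), choose
$\gamma\in(\alpha,\beta_2-\beta_1^*)$. By \eqref{e:Phi} and \eqref{e:ell}, $g(u)\lesssim(u/r)^\gamma A_0$ for
$m<u<r$, so $S\lesssim A+tr^{-\alpha}A_0$. Conversely, $g\asymp g(r)=A_0$ on $[r/2,r]$, so
$S\gtrsim tr^{-\alpha}A_0$.
\end{proof}

\begin{remark}
In the proofs of Theorems \ref{t:main} and \ref{t:killed}, the hypothesis $\beta_1^*<\alpha+\beta_1$ is
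used only to obtain Corollary \ref{c:three}. Conversely, if $\op(t,\cdot,\cdot)\asymp H_{t^{1/\alpha}}$ for
small $t$, then the semigroup property and Lemma \ref{l:k} give $k*H\lesssim H*H\asymp H$. Thus, under
(A1) alone, the estimate of Theorem \ref{t:main}(i) holds if and only if $k*k*k\lesssim k*k$ at all
small scales.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGR10} K.~Bogdan, T.~Grzywny and M.~Ryznar, Heat kernel estimates for the fractional Laplacian
with Dirichlet conditions. \emph{Ann. Probab.} \textbf{38} (2010), 1901--1923.

\bibitem{BGR14} K.~Bogdan, T.~Grzywny and M.~Ryznar, Dirichlet heat kernel for unimodal L\'evy
processes. \emph{Stochastic Process. Appl.} \textbf{124} (2014), 3612--3650.

\bibitem{CKS10} Z.-Q.~Chen, P.~Kim and R.~Song, Heat kernel estimates for the Dirichlet fractional
Laplacian. \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 1307--1329.

\bibitem{CK03} Z.-Q.~Chen and T.~Kumagai, Heat kernel estimates for stable-like processes on $d$-sets.
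\emph{Stochastic Process. Appl.} \textbf{108} (2003), 27--62.

\bibitem{CK08} Z.-Q.~Chen and T.~Kumagai, Heat kernel estimates for jump processes of mixed types on
metric measure spaces. \emph{Probab. Theory Related Fields} \textbf{140} (2008), 277--317.

\bibitem{CKSV23} S.~Cho, P.~Kim, R.~Song and Z.~Vondra\v{c}ek, Heat kernel estimates for Dirichlet forms
degenerate at the boundary. arXiv:2211.08606.

\bibitem{CKSV24} S.~Cho, P.~Kim, R.~Song and Z.~Vondra\v{c}ek, Markov processes with jump kernels decaying
at the boundary. arXiv:2403.00480. (Results are quoted in the form and numbering given in
\cite{CKSV25}.)

\bibitem{CKSV25} S.~Cho, P.~Kim, R.~Song and Z.~Vondra\v{c}ek, Heat kernel estimates for Markov processes
in bounded sets with jump kernels decaying at the boundary. arXiv:2512.12991.

\bibitem{CKSV26} S.~Cho, P.~Kim, R.~Song and Z.~Vondra\v{c}ek, Dirichlet heat kernel estimates for Markov
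processes with jump kernels blowing up at the boundary. arXiv:2611.30172.

\bibitem{DS84} E.~B.~Davies and B.~Simon, Ultracontractivity and the heat kernel for Schr\"odinger
operators and Dirichlet Laplacians. \emph{J. Funct. Anal.} \textbf{59} (1984), 335--395.

\bibitem{KS12} K.~Kaleta and P.~Sztonyk, Upper estimates of transition densities for stable-dominated
semigroups. arXiv:1209.4096.

\bibitem{KS14} K.~Kaleta and P.~Sztonyk, Small time sharp bounds for kernels of convolution semigroups.
arXiv:1403.0912.

\end{thebibliography}

\end{document}
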